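\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}

\title{Ore's conjecture on critical graphs holds for almost all residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges in a $k$-critical graph on $n$ vertices. Dirac asked for this number in 1957, and Ore conjectured its value in 1967. Kostochka and Yancey confirmed the conjecture for $n\equiv1\pmod{k-1}$. We confirm it for all but $o(k)$ of the $k-1$ residue classes. Precisely, if $\eps>0$, $k$ is large in terms of $\eps$, and $n-1=t(k-1)+s$ with $t\ge1$ and $\eps k\le s\le(1-\eps)k$, then
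\[f_k(n)=\frac{k(n-1)+s(k-1-s)}{2}-t.\]
The proof adds a periodic term to the potential of Kostochka and Yancey, and combines it with an induction on the number of colors.
\end{abstract}

\section{Introduction}

Our graphs are finite and simple. A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs have smaller chromatic number.

\subsection{Ore's Conjecture}

Dirac~\cite{D} asked for the least number $f_k(n)$ of edges in a $k$-critical graph on $n$ vertices. For $k\ge4$ such graphs exist exactly when $n=k$ or $n\ge k+2$. Gallai~\cite{G} answered the question for small $n$.

\begin{theorem}[Gallai]\label{Gallai}
If $k\ge4$ and $k+2\le n\le2k-1$, then $f_k(n)=\frac12\big((k-1)n+(n-k)(2k-n)\big)-1$.
\end{theorem}

Kostochka and Stiebitz~\cite{KS} added the value $f_k(2k)=k^2-3$. Haj\'os' construction gives
\begin{equation}\label{Hajos}
f_k(n+k-1)\le f_k(n)+\tbinom k2-1 .
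\end{equation}

\begin{conjecture}[Ore~\cite{O}]\label{Ore}
Equality holds in \eqref{Hajos} whenever $k\ge4$, $n\ge k$ and $n\ne k+1$.
\end{conjecture}

The main progress is due to Kostochka and Yancey~\cite{KY1,KY3}. To state it, recall that an \emph{Ore-composition} deletes an edge $uv$ from one graph (the \emph{edge-side}), splits a vertex of another graph (the \emph{split-side}) into two non-isolated vertices, and identifies these with $u$ and $v$. The graphs built from copies of $K_k$ by this operation are called \emph{$k$-Ore}.

\begin{theorem}[Kostochka and Yancey]\label{KY}
For $k\ge4$, a $k$-critical graph on $n$ vertices has at least $(\frac k2-\frac1{k-1})(n-1)+1$ edges, with equality if and only if it is $k$-Ore.
\end{theorem}

Their work proves Conjecture~\ref{Ore} for $n\equiv1\pmod{k-1}$, for $k\le5$, and in three further residue classes with $k\in\{6,7\}$. It also shows that \eqref{Hajos} is strict for only $O(k^3)$ values of $n$. This does not identify $f_k(n)$ in the other classes, where the conjectured value exceeds the bound of Theorem~\ref{KY} by up to about $k^2/8$.

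Later improvements add a term that depends on the structure of the graph. Postle~\cite{P1} used independent sets of vertices of degree three when $k=4$. The papers~\cite{P2,GLP,KP} treat graphs without large cliques.

\subsection{Main Result}

We determine $f_k(n)$ in almost every residue class.

\begin{theorem}\label{Main}
For every $\eps>0$ there is $k_0$ with the following property. If $k\ge k_0$ and $n-1=t(k-1)+s$, where $t\ge1$ and $s$ are integers with $\eps k\le s\le(1-\eps)k$, then
\[f_k(n)=\frac{k(n-1)+s(k-1-s)}{2}-t .\]
In particular, Conjecture~\ref{Ore} holds for all such $n$.
\end{theorem}

We do not prove the whole conjecture. Small $k$, and classes with $s$ close to $0$ or $k$, are not settled here.

The potential method, the identification of color classes, the identification of two neighbors of a vertex of minimum degree, and the use of added edges and twins all come from Kostochka and Yancey~\cite{KY1,KY2}. We follow Postle~\cite{P1} in adding a second term to the potential and in the language of critical extensions. Our term is periodic in the number of vertices. Its concavity means that an extension can be efficient in essentially only two ways.

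The other new tool is an operation that removes one color at a time from a list coloring problem and shows where the surplus edges lie. Its count of the edges at an independent set is in the spirit of Kierstead and Rabern~\cite{KR}. We also use a theorem of Kelly and Postle~\cite{KP}, which makes $k_0$ very large.

\subsection{Organization of the Paper}

Section 2 defines the potential and states the inequality that we prove by induction. Section 3 excludes certain cliques from a minimum counterexample. Section 4 deduces that a set of vertices has large potential unless its complement is small. Section 5 develops the removal of a color, and Section 6 uses it to find a part of the counterexample with small degrees. Section 7 finds a large clique in that part and completes the proof. Section 8 lists open questions.

\section{Potential and Critical Extensions}

Fix $0<\eps<1/10$ and let $k$ be large in terms of $\eps$. Put
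\[q=k-1,\qquad E=\lceil\eps q\rceil,\qquad g=q^{0.9}.\]
Implied constants may depend on $\eps$, and congruences are modulo $q$. Unless lists are given, a \emph{coloring} is a proper $q$-coloring. A vertex \emph{sees} the colors of its neighbors. A set is \emph{rainbow} if its colors are distinct.

From now on a graph is \emph{critical} if it is not colorable but all its proper induced subgraphs are. It then has a spanning $k$-critical subgraph, so it has no cutvertex and every edge-cut has at least $q$ edges.

We write $e(R)$ for the number of edges inside $R$, $e(R,S)$ for the number between disjoint sets $R$ and $S$, and $\partial R$ for the number leaving $R$. The \emph{excess} of a vertex is $x(v)=d(v)-q$, and $x(S)=\sum_{v\in S}x(v)$. A vertex is \emph{low} if $x(v)=0$.

\subsection{The Potential}

Let $\mu=\frac{q+1}2-\frac1q$. Let $\delta$ be the $q$-periodic function on the integers with
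\[\delta(s)=(q-s)\Big(\frac s2-\frac1q\Big)\qquad(1\le s\le q).\]
Let $D$ be the $q$-periodic function that agrees with $\delta$ at $0$ and on $[E,q-E]$, and is linear on $[0,E]$ and on $[q-E,q]$. For a nonempty set $R$ of vertices put $m(R)=|R|-1$ and
\[\Lambda(R)=e(R)-\mu\,m(R)-1,\qquad p(R)=D(m(R))-\Lambda(R)-1 .\]
We call $p(R)$ the \emph{potential} of $R$, and $m(R)\bmod q$ its \emph{residue}. For a graph these terms refer to its vertex set.

\begin{theorem}\label{Pot}
Every critical graph $G$ has $\Lambda(G)\ge D(m(G))$, that is, $p(G)\le-1$.
\end{theorem}

The value in Theorem~\ref{Main} equals $\mu(n-1)+1+\delta(n-1)$. For $t=1$ this is Gallai's value, so it is an upper bound for all $t$ by \eqref{Hajos}. Hence Theorem~\ref{Pot}, applied with a smaller $\eps$, implies Theorem~\ref{Main}.

\begin{lemma}\label{Arith}
\begin{enumerate}
\item[(a)] $D\le\delta$, $D$ is subadditive, and $D(a)\ge q/4$ for $a\not\equiv0$.
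\item[(b)] If $0<b<q$, then $D(a)+\delta(b)\ge D(a+b)+E/4$, unless $a\equiv0$ and $E\le b\le q-E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le i<q$ the increments $\delta(i+1)-\delta(i)$ are nonincreasing and equal $q/2-i+O(1)$. So $D$ is concave on $[0,q]$ and vanishes at both ends. Its first and last increments are $\pm(q-E)/2+O(1)$. This gives (a).

If $b<E$ or $b>q-E$, concavity gives $\delta(b)-D(b)\ge E/2-O(1)$, and (b) follows from (a). Otherwise we may assume $0<a<q$. If $a\le q-b$, compare the $a$ increments of $D$ after $0$ with those after $b$. The first pair differ by at least $E/2-O(1)$, and no pair differ in the opposite direction. If $a>q-b$, compare in the same way the $q-a$ increments before $b$ with those before $q$.
\end{proof}

Observe that
\begin{equation}\label{core}
\delta(-y)=\mu y-\tbinom{y+1}2\qquad(0\le y<q).
\end{equation}
In particular $p(R)\ge q/4$ whenever $2\le|R|\le q$.

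\subsection{Critical Extensions}

Let $W$ be critical, let $R_0\subsetneq V(W)$ with $|R_0|>q$, and color $W[R_0]$. Replace $R_0$ by a clique on the $q$ colors, joining each vertex outside $R_0$ to the colors it sees. The resulting graph is not colorable. Let $W_1$ be a critical induced subgraph of it, called the \emph{extender}. It has fewer vertices than $W$.

The colors in $W_1$ form its \emph{core} $X_1$. Put $S_1=V(W_1)\setminus X_1$ and $y_1=|X_1|-1$. Both $X_1$ and $S_1$ are nonempty. The \emph{waste} is $w_1=e_W(S_1,R_0)-e_{W_1}(S_1,X_1)$. It counts in particular all edges from $S_1$ to vertices whose color is outside the core.

Put $R_1=R_0\cup S_1$, color $W[R_1]$ afresh, and repeat until $R_l=V(W)$. We call this a \emph{chain} from $R_0$. By \eqref{core},
\begin{equation}\label{chain}
\Lambda(R_i)=\Lambda(R_{i-1})+1+\Lambda(W_i)+\delta(-y_i)+w_i,\qquad |S_i|=m(W_i)-y_i .
\end{equation}
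Since $W_i$ has minimum degree at least $q$, we also have:
\begin{itemize}
\item[(L)] If $v\in S_i$ is low in $W$, then all its neighbors lie in $R_i$, and those in $R_{i-1}$ have distinct colors, all in the core.
\end{itemize}

\subsection{Cliques and $k$-Ore Graphs}

\begin{lemma}\label{Hall}
Let $K$ be a clique with $\sum_{v\in K}(d(v)-q)^+<|K|-1$. A coloring of the remaining vertices fails to extend to $K$ if and only if there are $q+1-|K|$ colors seen by every vertex of $K$.
\end{lemma}
\begin{proof}
Each $v\in K$ has at least $|K|-1-(d(v)-q)$ available colors. If a proper subset of size $s$ violated Hall's condition, each of its vertices would have $d(v)-q\ge|K|-s$, for a total of at least $|K|-1$. So only $K$ itself can violate the condition.
\end{proof}

An \emph{emerald} is a $K_q$ of low vertices, all of which we call \emph{interior}. A \emph{diamond} is a subgraph $K_k-uv$ whose vertices other than $u,v$ are low; those vertices are its interior. The next lemma is a variant of lemmas in~\cite{P2,GLP}.

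\begin{lemma}\label{OreLeaf}
Let $W$ be $k$-Ore.
\begin{enumerate}
\item[(a)] Every vertex is avoided by some emerald or diamond.
\item[(b)] For every edge $uv$, some emerald or diamond does not use $uv$ and has neither $u$ nor $v$ in its interior.
\item[(c)] If $W\ne K_k$ and $X$ is a clique, some emerald or diamond meets $X$ in at most one vertex, which is not interior.
\end{enumerate}
\end{lemma}
\begin{proof}
For $K_k$, (a) and (b) are clear. Otherwise $W$ is an Ore-composition of smaller $k$-Ore graphs, and we use induction. If the given vertex, edge or clique lies in the edge-side, apply (a) to the split-side and the split vertex. If not, it lies in the split-side and contains at most one end of the deleted edge. Then apply (b) to the edge-side and the deleted edge.
\end{proof}

\section{Properties of a Minimum Counterexample $G_0$}

Let $G_0$ be a counterexample to Theorem~\ref{Pot} whose number $n$ of vertices is least and, subject to that, with fewest edges. Then $p(G_0)>-1$, and $n\ge2k$ by Theorem~\ref{Gallai}.

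\subsection{Subsets with Small Potential}

\begin{lemma}\label{Small}
Let $R\subsetneq V(G_0)$ with $|R|\ge2$. Then $p(R)>0$. If $p(R)\le g$, then every chain from $R$ has $p(R_1)\le p(R)-1$. If in addition some $y_j\ge1$, then:
\begin{enumerate}
\item[(a)] $R$ and all extenders have residue $0$;
\item[(b)] $E\le y_j\le q-E$, and $y_i=0$ for $i\ne j$;
\item[(c)] $\sum_i(\Lambda(W_i)+w_i)<p(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $|R|>q$. By \eqref{chain},
\begin{equation}\label{drop}
p(R)=p(G_0)+\sum_i(1+w_i)+\Big[D(m(R))+\sum_i\big(\Lambda(W_i)+\delta(-y_i)\big)-D(n-1)\Big].
\end{equation}
By minimality $\Lambda(W_i)\ge D(m(W_i))$, so the bracket is nonnegative by subadditivity. Hence $p(R)>0$. The same computation for one step gives $p(R_1)\le p(R)-1$.

Suppose $p(R)\le g$ and $y_j\ge1$. The bracket is then less than $E/4$. Apply Lemma~\ref{Arith}(b) with $b=q-y_j$ and $a=n-1+y_j$. It gives $n-1\equiv-y_j$ and $E\le y_j\le q-E$. So $\delta(-y_j)$ cancels $D(n-1)$. Any other nonzero residue, or nonzero $y_i$, would contribute at least $q/4$ to the bracket. This proves (a) and (b), and (c) now follows from \eqref{drop}.
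\end{proof}

Applying minimality to a critical induced subgraph gives the following.

\begin{corollary}\label{Add}
If $R\subsetneq V(G_0)$ and adding $j$ edges makes $G_0[R]$ non-colorable, then some $R'\subseteq R$ with $|R'|>q$ has $p(R')\le j-1$.
\end{corollary}

For $j\in\{1,2\}$ consider the following property.
\begin{itemize}
\item[(A$_j$)] Every proper induced subgraph of $G_0$ stays colorable when at most $j$ edges with a common end are added.
\end{itemize}
By Lemma~\ref{Small} and Corollary~\ref{Add}, (A$_1$) holds. In particular $G_0$ contains no $K_k-e$. By the minimality of the number of edges, (A$_j$) implies:
\begin{itemize}
\item[(B$_j$)] If we add to $G_0$ at most $j$ edges with a common end, and delete more edges than we add, the result is colorable.
\end{itemize}

\begin{lemma}\label{Twin}
Assume {\rm(A$_j$)}. Let $K$ be a clique of $G_0$ with $x(K)<|K|-1$, and let $y,y'\in K$ with $y$ low. If $|N[y]\setminus N[y']|\le j$, then $N[y']=N[y]$.
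\end{lemma}
\begin{proof}
Let $T=N(y)\setminus K$. By Lemma~\ref{Hall}, in every coloring of $G_0-K$ the set $T$ is rainbow and each of its colors is seen by all of $K$. If $y'$ is not low, replace its edges leaving $K$ by edges to $T$. The result is not colorable, contrary to (B$_j$).

So $y'$ is low. If $a\in T\setminus N(y')$, then the color of $a$ always appears on $N[y']\setminus N[y]$, a set of at most $j$ vertices. Joining $a$ to this set in $G_0-K$ contradicts (A$_j$).
\end{proof}

\subsection{Excluding Leaves}

For $j\in\{1,2\}$, a \emph{$j$-leaf} of a graph is a clique $Q$ of size $q+1-j$ with $\sum_{v\in Q}(d(v)-q)^+\le4g$. A set $P\subseteq V(G_0)$ is \emph{thin} if it is empty, or is a clique with $E\le|P|\le q-E$ and $x(P)\le g$.

\begin{lemma}\label{NoLeaf}
Assume {\rm(A$_j$)}. If $P$ is thin, then $G_0-P$ has no $j$-leaf.
\end{lemma}
\begin{proof}
Let $Q$ be a $j$-leaf of $G_0-P$. If $e(P,Q)\le3g$, then $x(Q)\le7g$. By Lemma~\ref{Twin} all vertices of $Q$ then have the closed neighborhood of a low vertex, which gives a $K_k-e$. So $e(P,Q)>3g$, and in particular $P\ne\emptyset$.

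For $u\in Q$ let $O(u)=N(u)\setminus(P\cup Q)$, so that $|O(u)|\le j+4g$. Call $u$ \emph{plain} if $|O(u)|\le j$. All but at most $4g$ vertices of $Q$ are plain. Given a coloring of $G_0-P-Q$, a color is \emph{admissible} for $u$ if it does not appear on $O(u)$. A nonempty set $U\subseteq Q$ is a \emph{witness} if fewer than $j$ colors are common to all the sets $O(u)$, $u\in U$. By Lemma~\ref{Hall}:
\begin{itemize}
\item[(i)] If $U$ is a witness, any assignment of distinct admissible colors to at most $g+1$ vertices of $Q\setminus U$ extends to $Q$.
\end{itemize}
Color $G_0-P$ and let $u_0$ be plain. If $\{u_0\}$ is not a witness, then $j$ colors appear on $O(u_0)$. One of them is the color of some $u_1\in Q$, and $\{u_0,u_1\}$ is a witness. Given $u\ne u_0$, property (A$_j$) lets us choose the coloring so that the color of $u$ does not appear on $O(u_0)$. Hence:
\begin{itemize}
\item[(ii)] Every coloring of $G_0-P$ has a witness of size at most two. For each $u\in Q$, some coloring of $G_0-P$ has a witness avoiding $u$.
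\end{itemize}
Choose a low $y\in P$, with a neighbor in $Q$ if possible. Put $T=N(y)\setminus P$, so that $|T|=q+1-|P|$. By Lemma~\ref{Hall}:
\begin{itemize}
\item[(iii)] In every coloring of $G_0-P$, the set $T$ is rainbow and each vertex of $P$ sees every color of $T$.
\end{itemize}

Suppose $T\cap Q=\emptyset$. Then no low vertex of $P$ has a neighbor in $Q$. As $e(P,Q)>3g$, some $y'\in P$ has at least $x(y')+3$ neighbors in $Q$. At least $E-1$ colors are absent from $T$. By (i) and (ii) we can give $x(y')+1$ of these neighbors such colors. Then $y'$ has too few other neighbors outside $P$ to see all colors of $T$, contrary to (iii).

So $X=T\cap Q$ is nonempty. Put $B=T\setminus Q$. For $u\in X$, take a coloring with a witness avoiding $u$. By (i) and (iii), $B$ is rainbow and none of its colors is admissible for $u$. Thus $|B|\le|O(u)|$. It follows that $|X|\ge E-O(g)$, so $X$ has many plain vertices, and then that $|B|\le j$.

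In the same coloring we may give $u$ any admissible color. If some $y'\in P$ were nonadjacent to $u$, we could choose a color absent from $N(y')\setminus(P\cup Q)$, since that set has at most $q+1-E+g$ vertices. This would contradict (iii). So $P$ is complete to $X$. By Lemma~\ref{Twin}, $P$ is complete to $T$.

We claim that in every coloring of $G_0-P$, the color $c$ of any $b\in B$ appears on $O(u)$ for every $u\in X$. By (i)--(iii) this holds for a plain $u'\in X$ outside a small witness. Suppose it fails for $u\in X$, and give $u$ the color $c$. Then $u'$ sees at most $j$ colors outside $Q-u$. By Lemma~\ref{Hall} the coloring extends to $Q-u$, contrary to (iii). This proves the claim.

For plain $u\in X$ the claim and (A$_j$) give $B\subseteq O(u)$, as otherwise we could join a vertex of $B$ to all of $O(u)$. Suppose $u\in X$ is not plain. Replace its edges to $O(u)$ by edges to $O(u_0)$, where $u_0\in X$ is plain. By (B$_j$) the new graph has a coloring. Consider its restriction to $G_0-P-Q$.

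If the restriction does not extend to $Q$ in $G_0-P$, then all of $Q$ sees $j$ common colors. These are the colors of $O(u_0)$, so the same holds in the new graph, which is impossible. If it does extend, then $B$ is rainbow and all of $X$ sees the colors of $B$, again also in the new graph. Then $T$ is rainbow and $P$ cannot be colored.

So every vertex of $X$ is plain, and $B$ is complete to $X$. Thus $P\cup T$ contains a $K_k-e$, a contradiction.
\end{proof}

\begin{lemma}\label{A2}
Property {\rm(A$_2$)} holds. Hence, for thin $P$, the graph $G_0-P$ has no $1$-leaf and no $2$-leaf.
\end{lemma}
\begin{proof}
Otherwise there is $R\subsetneq V(G_0)$ such that adding two edges at a vertex $u$ turns $G_0[R]$ into a critical graph $W'$. Then $p(R)\le1$. At least two vertices of $R$ have neighbors outside $R$. By (A$_1$), we may start a chain from $R$ with a coloring in which two such vertices differ.

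By \eqref{drop}, $l=1$ and $w_1=0$, so $y_1\ge1$. By Lemma~\ref{Small}, $W_1$ and $W'$ have residue $0$ and $\Lambda(W_1)<1$. Also $\Lambda(W')\le1-p(R)<1$. These numbers are integers, so Theorem~\ref{KY} shows that $W_1$ and $W'$ are $k$-Ore.

Suppose $W_1\ne K_k$, and apply Lemma~\ref{OreLeaf}(c) to the core. An emerald would be a $1$-leaf of $G_0$. A diamond would give $q-1$ mutually adjacent low vertices of $G_0$ with a common neighbor, and then a $K_k-e$ by Lemma~\ref{Twin} with $j=1$.

So $W_1=K_k$, and $P=S_1$ is thin. Apply Lemma~\ref{OreLeaf}(a) to $W'$ and $u$. This gives a $K_k-e$ in $G_0$ or a $1$-leaf of $G_0-P$. Both are impossible.
\end{proof}

\section{Excluding Subsets of Small Potential}

\subsection{Finding Leaves}

Call a set $Y$ of vertices \emph{tight} if $|Y|\ge2$ and $p(Y)\le0$.

\begin{lemma}\label{FindLeaf}
Let $W$ be a critical graph of residue $0$ with fewer than $n$ vertices, and let $\lambda=\Lambda(W)\le g$. Let $X\subseteq V(W)$ be such that $W-X$ contains no tight set.
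\begin{enumerate}
\item[(a)] If $X$ is a single vertex, or consists of two neighbors of a low vertex $v$, then $W-X$ contains a clique $Q$ of size $q$ or $q-1$ with $x(Q)\le3\lambda$.
\item[(b)] If $X$ is a clique with $|X|>E$, and $W\ne K_k$, then $W-X$ contains disjoint cliques $P,Q$ with the following properties. The size of $P$ is $0$ or $q+1-|X|$, and $x(P)\le\lambda$. The size of $Q$ is $q$ or $q-1$, and $\sum_{u\in Q}(d_{W-P}(u)-q)^+\le4\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|V(W)|$. If $W=K_k$, take $Q=V(W)\setminus X$. So assume $W\ne K_k$. In any chain of $W$, the degrees of the vertices of $S_l$ in $W$ exceed those in $W_l$ by $w_l$ in total. So if $\Lambda(W_l)+w_l\le\lambda$, cliques found in $S_l$ by induction satisfy the required bounds in $W$.

Let $Y\subsetneq V(W)$ have $|Y|\ge2$ and $p(Y)\le1$. Then $\Lambda(Y)\ge-2$. By \eqref{chain}, in every chain from $Y$ all cores are single vertices and all extenders have residue $0$. If $Y$ is tight, then also $\sum_i(\Lambda(W_i)+w_i)\le\lambda$. By (L):
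\begin{itemize}
\item[$(*)$] Such a set $Y$ contains at most one neighbor of any low vertex outside $Y$.
\end{itemize}

\emph{Case 1: there is a tight set $Y\subsetneq V(W)$, which avoids $v$ if $|X|=2$.}
The set $Y$ meets $X$. Take a chain from $Y$, and let $X_l=\{z\}$. If $S_l\cap X=\emptyset$, apply (a) to $W_l$ and $\{z\}$. So assume $S_l$ meets $X$, which forces $|X|\ge2$.

If $X=\{x_1,x_2\}$ with $x_1\in Y$, then $x_2\in S_l$. By (L), $v\in S_l$ and $v$ is adjacent to $z$ in $W_l$. Apply (a) to $W_l$ and $\{z,x_2\}$.

Now let $X$ be as in (b). If $i=|X\setminus S_l|\ge2$, then $w_l\ge(i-1)(|X|-i)>\lambda$. So $X\setminus S_l$ is a single vertex $x_1$. Its color is $z$, since otherwise $w_l\ge|X|-1$. If $W_l\ne K_k$, apply (b) to $W_l$ and $X-x_1+z$.

It remains to treat $W_l=K_k$. Then $K=S_l$ is a $K_q$ with $x(K)\le\lambda$. Some vertex of $X\cap K$ is low, and its only neighbor outside $K$ is $x_1$. By Lemma~\ref{Hall}, in every coloring of $W-K$ all of $K$ sees the color of $x_1$.

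For each $y\in K$ not adjacent to $x_1$, in turn, replace its edges leaving $K$ by the edge $yx_1$. Each step preserves non-colorability and does not increase the number of edges. The last graph properly contains $K_k$, so it is not critical. Let $W^*$ be the graph preceding the first non-critical one. The latter has a critical proper induced subgraph. This uses the new edge $yx_1$, and so contains $K+x_1$, because $y$ has degree $q$. Its vertex set is tight in $W^*$.

Take a chain from this set in $W^*$, and apply (a) to the last extender and its core. This gives $Q$ outside $K+x_1$ with $x_{W^*}(Q)\le3\lambda$. We have $W^*-K=W-K$, and $e_W(Q,X\cap K)\le x(K)\le\lambda$. So $P=K\setminus X$ and $Q$ satisfy (b).

\emph{Case 2: there is no such tight set.}
The average degree of $W$ is less than $q+1$, so $W$ has a low vertex $v$. If $|X|=2$, we take the given one. It has nonadjacent neighbors $a,b$. Delete $v$ and identify $a$ with $b$. The result has a critical induced subgraph $W_0$, which contains the identified vertex. We regard that vertex as the core of $W_0$.

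Let $S_0$ be the set of other vertices of $W_0$, and $R_0=S_0\cup\{a,b\}$. Then $\Lambda(R_0)=\Lambda(W_0)+w_0-\mu$, where $w_0$ counts the common neighbors of $a,b$ in $S_0$. Take a longest chain from $R_0$.

By (L), the step that adds $v$ has $y_j\ge1$, and so $\delta(-y_j)\ge\mu-2$. By \eqref{chain} and Lemma~\ref{Arith}(a), all of $W_0,\dots,W_l$ have residue $0$, and $y_i=0$ for $i\ne j$. Counting vertices modulo $q$ gives $y_j=1$. Since $1+\delta(-1)=\mu$,
\begin{equation}\label{exact}
\sum_{i=0}^l(\Lambda(W_i)+w_i)\le\lambda .
\end{equation}
Each core is a single vertex or consists of two neighbors of $v$. So if $S_l\cap X=\emptyset$, we apply (a) to $W_l$ and its core. Assume therefore that $S_l$ meets $X$, and put $R=R_{l-1}$.

We have $v\in S_l$. Otherwise $R$ would be tight, and would contain $N(v)$, and one of these two facts contradicts our assumptions. Since the chain is longest, every coloring of $R$ leads to $V(W)$ in one step. Its core consists of the colors of $a$ and $b$. By \eqref{exact}, its waste is at most $\lambda'=\lambda-\Lambda(W_{l-1})-w_{l-1}$.

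Let $u\in R\setminus\{a,b\}$. Then $W[R]+ua+ub$ is colorable. Indeed, the vertex set of a critical subgraph would have potential at most $1$. By $(*)$ it would miss $a$ or $b$. It would then use only one new edge, and so would be a tight set avoiding $v$. Hence $u$ has at most $\lambda'$ neighbors in $S_l$.

Next, $X\cap R\subseteq\{a,b\}$. This is clear if $|X|=1$, and follows from (L) if $|X|=2$. If $X$ is as in (b) and contains such a vertex $u$, then $|X\cap S_l|\le\lambda$. A vertex of $X\cap S_l$ then wastes at least $E-\lambda-2>\lambda$ edges, a contradiction.

So $S_{l-1}\cap X=\emptyset$. Apply (a) to $W_{l-1}$ and its core to obtain $Q\subseteq S_{l-1}$. At most two vertices of $Q$ have a color in $X_l$, so $e(Q,S_l)\le3\lambda'$. Therefore
\[x_W(Q)\le3\Lambda(W_{l-1})+w_{l-1}+3\lambda'\le3\lambda.\qedhere\]
\end{proof}

\subsection{A Gap in the Potential}

\begin{lemma}\label{Gap}
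If $R\subseteq V(G_0)$, $|R|\ge2$ and $n-|R|>q-E$, then $p(R)>g$.
\end{lemma}
\begin{proof}
Suppose not, and take such a set $R$ of least potential. Put $S=V(G_0)\setminus R$ and $j=\lceil p(R)\rceil$. By Corollary~\ref{Add}, $G_0[R]$ stays colorable when any $j$ edges are added.

Let $a\in R$ have the most neighbors in $S$. Put $\nu=e(R-a,S)$ and $j'=\min(j,\nu)$. Since $\partial R\ge q\ge2j'$, there are $j'$ disjoint pairs of edges leaving $R$ such that the two edges of each pair have different ends in $R$. Color $R$ so that these ends differ in each pair, and start a chain with this coloring.

Suppose $l=1$ and $y_1=0$. Then $w_1\ge j'$. With $\gamma=D(m(R))+D(|S|)-D(n-1)\ge0$, equation \eqref{drop} gives
\[p(R)\ge p(G_0)+1+j'+\gamma>j'.\]
So $j'=\nu$. But $p(R)+p(S+a)=p(G_0)+\gamma+\nu$. Hence $p(S+a)\le-1$, contrary to Lemma~\ref{Small}.

Suppose $l\ge2$. Since $p(R_1)<p(R)$, we have $n-|R_1|\le q-E$. A step with $y_i=0$ adds at least $q$ vertices, so $y_2\ge1$. By Lemma~\ref{Small}, $l=2$ and $y_1=0$. The extender $W_2$ has residue $0$ and at most $2q$ vertices, so it is $K_k$, and $S_2$ is thin. The set $S_1$ contains no tight set, by Lemma~\ref{Small}. So Lemma~\ref{FindLeaf}(a), applied to $W_1$ and its core, gives a leaf of $G_0-S_2$. This contradicts Lemma~\ref{A2}.

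Finally suppose $l=1$ and $y_1\ge1$. Then $W_1$ has residue $0$, its core has more than $E$ vertices, and $\Lambda(W_1)+w_1<g$. Also $W_1\ne K_k$, since $|S|>q-E$. Lemma~\ref{FindLeaf}(b) gives a thin set $P$ and a leaf of $G_0-P$, again contrary to Lemma~\ref{A2}.
\end{proof}

It remains to find a set that violates Lemma~\ref{Gap}.

\section{Removing a Color}

This section does not use the minimality of $G_0$.

\subsection{Instances}

An \emph{$r$-instance} is a graph $H$ with lists $L(v)$, taken from a palette of $r$ colors, such that $H$ is not $L$-colorable but all its proper induced subgraphs are. Lists may be empty. With full lists, $G_0$ is a $q$-instance. Put $\df(v)=r-|L(v)|$ and $x(v)=d(v)-|L(v)|\ge0$. For $S\subseteq V(H)$, let $c(S)$ be $\df(S)$ plus the number of edges meeting $S$, and let
\[\xi(S)=2c(S)-r|S|=x(S)+\df(S)+\partial S .\]

To \emph{peel} $S$, color $H-S$ and remove from each list in $S$ the colors that the vertex sees. Take an instance $H_1$ on a minimal non-colorable subset of $S$. Repeat with $S\setminus V(H_1)$ in place of $S$, coloring afresh. This partitions $S$ into $r$-instances $H_i$ with $\sum_i\xi(H_i)\le\xi(S)$. Since $x_{H_i}\ge0$, each $v\in V(H_i)$ has at most $x_H(v)$ neighbors in later pieces.

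Let $\|s\|$ be the distance from $s$ to $r\mathbb Z$, and $\pi_r(s)=\|s\|(r-\|s\|)$. A direct calculation gives
\begin{equation}\label{pi}
\pi_r(a)+\pi_r(b)-\pi_r(a+b)\ge2\|a\|\,\|b\| .
\end{equation}

\begin{lemma}\label{Conc}
Fix $\alpha>0$. Let $s=\sum a_i$ with $\pi_r(s)\ge\alpha r^2$, and put $\Gamma=\sum\pi_r(a_i)-\pi_r(s)$. Then $\sum_{i\ne j}\pi_r(a_i)=O(\Gamma)$ for some $j$.
\end{lemma}
\begin{proof}
We have $\|s\|\ge\alpha r$. Let $j$ be least with $\|a_1+\dots+a_j\|\ge\alpha r/2$. Then also $\|\sum_{i\ge j}a_i\|\ge\alpha r/2$. By \eqref{pi}, both $\|\sum_{i<j}a_i\|$ and $\|\sum_{i>j}a_i\|$ are $O(\Gamma/r)$. By subadditivity,
\[\sum_{i\ne j}\pi_r(a_i)\le\Gamma+\pi_r\Big(\sum_{i<j}a_i\Big)+\pi_r\Big(\sum_{i>j}a_i\Big)=O(\Gamma).\qedhere\]
\end{proof}

Let $h(s)=6s\log_2(2s)$ and $h(0)=0$, so that $h(a+b)\ge h(a)+h(b)+6\min(a,b)$. For an $r$-instance $H$ on $s$ vertices define
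\[\pi(H)=\pi_r(s),\qquad\Delta(H)=\xi(H)-\pi(H)+h(s).\]

Let $H^+$ be obtained by adding the palette to $H$ as a clique, and joining each vertex to the colors missing from its list. It is not $r$-colorable, but $H^+-v$ is $r$-colorable for each $v\in V(H)$. Put $x^+(u)=d_{H^+}(u)-r+1\ge0$. These numbers sum to $\xi(H)+|V(H)|$. A \emph{class} is an independent set $I$ of $H^+$ that contains a palette vertex. Define
\[b(I)=\sum_{v\in V(H^+)}(|N(v)\cap I|-1)^+,\qquad\beta(I)=\sum_{u\in I}x^+(u).\]

\subsection{Rounds}

Let $I$ be a class containing the color $\gamma$. The \emph{round} for $I$ starts with $F_0=H$. While some vertex of $F_{i-1}$ has $\gamma$ in its list, choose such a vertex $u_i$, from $I$ if possible. Delete $u_i$, and remove $\gamma$ from the lists of its neighbors. Let $F_i$ be an instance on a minimal non-colorable set of the remaining vertices. The other remaining vertices are \emph{dropped}, and form a set $Z_i$.

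After $a$ steps, say, no list contains $\gamma$, and $F_a$ is an $(r-1)$-instance $H'$. Put $s'=|V(H')|$ and $s''=\sum|Z_i|$. If $s''\le s'$, peel each $Z_i$ in $F_{i-1}$. If $s''>s'$, peel $V(H)\setminus V(H')$ in $H$ instead. Let $H_1,\dots,H_l$ be the resulting pieces. We call $H',H_1,\dots,H_l$ the \emph{offspring} of the round. Its \emph{gain} is
\[\theta=\Delta(H)-\Delta(H')-\sum_i\Delta(H_i).\]

\begin{lemma}\label{Round}
Every round with $r\ge2$ has $\theta\ge0$, and every instance has $\Delta\ge0$. Moreover, fix $\alpha>0$, let $r$ be large, and suppose $\pi(H)\ge\alpha r^2$. Then:
\begin{enumerate}
\item[(a)] one offspring has $\pi\ge\pi(H)-O(\theta+r)$, and all others have $\pi=O(\theta+r)$;
\item[(b)] $\theta=\Omega(\min(b(I),\beta(I),r))$;
\item[(c)] if $\max(b(I),\beta(I))\ge(1-\alpha/2)r$, then $\theta=\Omega(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=|V(H)|$. Let $a'=a$ if $s''\le s'$, and $a'=0$ otherwise. Put $z=s'-(r-1)a'$. Write $s'=n_1+\dots+n_{r-1}$ with parts as equal as possible, and put $n_r=a'$. For $j\ge1$ let $p_j$ be the number of $i$ with $n_i\ge j$. Then
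\begin{equation}\label{levels}
\sum_j\pi_r(p_j)=\sum_{i<i'}|n_i-n_{i'}|=\pi(H')+|z| .
\end{equation}
The numbers $p_j$ and $|V(H_i)|$ together sum to $s$. So
\[\Gamma=\sum_j\pi_r(p_j)+\sum_i\pi(H_i)-\pi(H)\ge0 .\]

Suppose $s''\le s'$. Let $b_i$ be $\df_{F_{i-1}}(u_i)$ plus the number of neighbors of $u_i$ in $F_i$ that already lacked $\gamma$. Put $b=\sum b_i$. Then $c(F_{i-1})=c(F_i)+c_{F_{i-1}}(Z_i)+b_i$ and $c(F_a)=c(H')+s'$. Hence
\[\xi(H)\ge\xi(H')+\sum_i\xi(H_i)+z+2b-a .\]
Step $i$ raises the number of vertices lacking $\gamma$ by at least $r+x_{F_{i-1}}(u_i)-b_i-2|Z_i|$. That number starts at $x^+(\gamma)$ and ends at $s'$. So, with $\beta=x^+(\gamma)+\sum_i(x_{F_{i-1}}(u_i)+1)$,
\[z+b\ge\beta-2s'',\]
with equality if $s''=0$. Considering the sign of $z$ gives $z+2b\ge|z|+2\min(b,\beta)-4s''$. By \eqref{levels} and the inequality for $h$,
\[\theta\ge\Gamma+2\min(b,\beta)+s''.\]

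Suppose $s''>s'$. Then $c(H)\ge c(H')+c(V(H)\setminus V(H'))$, so $\xi(H)\ge\xi(H')-s'+\sum_i\xi(H_i)$. Here $z=s'$, and in the same way $\theta\ge\Gamma+s'$.

So $\theta\ge0$ in both cases. Since $\pi_1=0$, induction on $r+s$ gives $\Delta\ge0$.

Now let $\pi(H)\ge\alpha r^2$, so that $\|s\|\ge\alpha r$. All $p_j$ but one lie in $\{0,1,r-1,r\}$, and the exception has $\pi_r(p_j)\le\pi(H')+r$. So (a) follows from Lemma~\ref{Conc} and \eqref{levels}.

If $s''>0$, put $u=\min(s',s'')$. Either the $p_j$ or the $|V(H_i)|$ sum to $u$. If $u\ge\alpha r/2$, then $\theta\ge\alpha r/2$. Otherwise \eqref{pi} gives $\Gamma\ge\alpha r$. So (b) and (c) hold.

If $s''=0$, then $I'=\{\gamma,u_1,\dots,u_a\}$ is a class containing $I$, with $b=b(I')$ and $\beta=\beta(I')$. This gives (b). If some $p_j$ is $1$ or $r-1$, then $\Gamma=\Omega(r)$ by \eqref{pi}. Otherwise any two $n_i$ differ by at most one. Then $|\beta-b|=|z|=|s-ra|\le(1-\alpha)r$, and (c) follows from $\theta\ge2\min(b,\beta)$.
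\end{proof}

\subsection{Rounds with Large Gain}

Given an $r$-coloring of $H^+-v$, the vertex $v$ sees every color. A neighbor of $v$ is \emph{solo} if no other neighbor has its color. So $v$ has at most $2(d_{H^+}(v)-r)$ neighbors that are not solo. Every solo neighbor sees all colors other than its own, as otherwise we could recolor it and then color $v$.

\begin{lemma}\label{Kempe}
Let $w$ be a solo neighbor of $v$, and let its color class $I$ be a class. If $w$ is nonadjacent to $a$ other solo neighbors, then $b(I)\ge a$ and $\beta(I)\ge a$.
\end{lemma}
\begin{proof}
Recolor every vertex of $I$ that fails to see some other color. This does not affect $N(v)$. Let $w'$ be a solo neighbor nonadjacent to $w$, with color $j$. There is a two-colored path from $w$ to $w'$, since otherwise a Kempe change would free a color for $v$.

This path has length at least three and uses no recolored vertex. So some vertex of color $j$ has two neighbors in $I$. Also some $u\in I$ sees every other color, and sees $j$ twice. Such a vertex $u$ sees at most $x^+(u)$ colors twice. Summing over $j$ gives both bounds.
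\end{proof}

\begin{lemma}\label{Good}
Fix $0<\alpha<1/2$, put $\eta=\alpha/100$, and let $r$ be large. If an $r$-instance $H$ has more than $r+1$ vertices and $\xi(H)\ge\alpha r^2$, then some class $I$ has
\[\min(b(I),\beta(I))\ge\eta r\quad\text{or}\quad\max(b(I),\beta(I))\ge(1-\alpha/2)r.\]
\end{lemma}
\begin{proof}
Suppose not. We work in $H^+$, and first show:
\begin{itemize}
\item[$(**)$] Two vertices with at least $(1-\alpha/4)r$ common neighbors are adjacent.
\end{itemize}
Let $u,v$ violate this. No class contains both, as its value of $b$ would be too large. So $u,v\in V(H)$ have disjoint lists, say with $|L(u)|\le|L(v)|$. Take $I=\{u,\gamma\}$ with $\gamma\in L(u)$. Then $b(I)\ge\df(u)\ge r/2$, and $b(I)<(1-\alpha/2)r$ gives $|L(u)|>\alpha r/2$. The palette contains exactly $r-|L(u)|-|L(v)|$ common neighbors. So $x(u)\ge|L(v)|-\alpha r/4\ge\alpha r/4$. Thus $\min(b(I),\beta(I))\ge\eta r$, a contradiction.

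Call $u$ \emph{light} if $x^+(u)<\eta r$. All degrees are below $2r$. In any $r$-coloring of $H^+-v$ with $v\in V(H)$, the values of $b$ on the color classes therefore sum to at least $\xi(H)-3r$. Each value is less than $r$, so at least $\alpha r/2$ color classes have $b\ge\eta r$. These have $\beta<\eta r$, so they consist of light vertices. In particular $H$ has a light vertex.

For each light $u\in V(H)$, fix a coloring of $H^+-u$. Let $K_u$ consist of $u$ and its solo neighbors. By Lemma~\ref{Kempe}, each solo neighbor is nonadjacent to fewer than $\eta r$ others. So $K_u$ is a clique by $(**)$. For a palette vertex $u$, let $K_u$ be the palette. In both cases $|K_u|\ge(1-\eta)r$, and $u$ has at most $2x^+(u)$ neighbors outside $K_u$.

Fix a light $v\in V(H)$ with its coloring, and put $K=K_v$. At least $\alpha r/3$ vertices of $K-v$ are light. Let $I$ be a color class disjoint from $K$. Each vertex of $K-v$ has a neighbor in $I$. We claim that some $u\in I$ has at least $(1-5\eta)r$ neighbors in $K$.

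Suppose $\beta(I)<\eta r$. Then all $u\in I$ are light, and together they have fewer than $2\eta r$ edges leaving their cliques $K_u$. So some light $y\in K-v$ lies in $K_u$ for some $u\in I$. Since $K\cup K_u\subseteq N[y]$, we get $|K\cap K_u|\ge(1-4\eta)r$.

Otherwise $b(I)<\eta r$. Then some light $y\in K-v$ has exactly one neighbor $u$ in $I$. Move the color of $y$ to $v$. In this coloring of $H^+-y$, the vertex $u$ is a solo neighbor of $y$. By Lemma~\ref{Kempe}, $u$ is adjacent to all but $3\eta r+1$ neighbors of $y$. This proves the claim.

By $(**)$, each such $u$ is complete to $K$, and any two of them are adjacent. Taking one for each color absent from $K-v$ gives a $K_{r+1}$ in $H^+$. Its vertices in $H$ cannot be colored from their lists. So $H$ has at most $r+1$ vertices, a contradiction.
\end{proof}

\section{Locating the Excess of $G_0$}

Our aim is the following lemma.

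\begin{lemma}\label{Sparse}
Some nonempty $S\subseteq V(G_0)$ has $\xi(S)\le|S|\log^3q$.
\end{lemma}

Since $p(G_0)>-1$,
\begin{equation}\label{total}
x(V(G_0))=\xi(G_0)\le n+2D(n-1)\le n+\pi_q(n-1).
\end{equation}
If $n\ge q^2/\log^2q$, we may take $S=V(G_0)$. So for the rest of this section assume $n<q^2/\log^2q$. Put $M=n\log q$, so that $M=o(q^2)$. We have $h(n)=O(M)$, and hence $\Delta(G_0)=O(M)$. We apply Section 5 with $\alpha=\eps/10$.

\begin{lemma}\label{Locate}
Let $S\subseteq V(G_0)$ satisfy $\pi_q(|S|)\ge\eps q^2/5$ and $\xi(S)\le\pi_q(|S|)+O(M)$. Then some $P\subseteq S$ satisfies
\begin{align}
|P|(q-|P|)&\ge\pi_q(|S|)-O(M),\label{P1}\\
\sum_{v\in S\setminus P}\big(|N(v)\cap P|-x(v)\big)^+&\le x(P)+O(M).\label{P2}
\end{align}
\end{lemma}
\begin{proof}
Peel $S$. The sum of $\Delta+\pi$ over the pieces is at most $\pi_q(|S|)+O(M)$. By Lemma~\ref{Conc}, some piece has $\Delta=O(M)$ and $\pi\ge\pi_q(|S|)-O(M)$. Start with this piece.

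While the current $r$-instance $H$ has more than $r+1$ vertices, perform the round for a class given by Lemma~\ref{Good}. Pass to the offspring $H^*$ singled out in Lemma~\ref{Round}(a). Each round has gain $\Omega(q)$, and the gains sum to $O(M)$. So there are $O(M/q)$ rounds, and throughout $r=q-o(q)$ and $\pi(H)\ge\pi_q(|S|)-O(M)$. As $\xi(H)\ge\pi(H)-h(n)$, both lemmas keep applying. Let $P$ be the vertex set of the last instance. Its value of $\pi$ is large, so $|P|<r$, and \eqref{P1} follows.

A vertex loses a color only when a neighbor with that color is deleted. So excesses never increase in this process. Call a deleted vertex $v\in S$ \emph{safe} if it has at most $x_{G_0}(v)+1$ neighbors in the first instance that omits it. The safe vertices contribute at most $n$ to \eqref{P2}.

Suppose $H^*$ is obtained by peeling. The vertices colored when it is formed are those of earlier pieces, together with either $V(F_i)+u_i$ or $V(H')$. All of them except possibly $u_i$ are safe, because excesses in the earlier pieces, in $F_i$ and in $H'$ are nonnegative. Thus, whichever offspring $H^*$ is, each $w\in V(H^*)$ loses at most two colors not accounted for by safe neighbors, namely $\gamma$ and the color of $u_i$. So at most $x_H(w)-x_{H^*}(w)+2$ unsafe neighbors of $w$ are deleted in this round.

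The same bound holds for the initial peeling, where only later pieces can be unsafe. Summing over the rounds and over $w\in P$ gives \eqref{P2}.
\end{proof}

\begin{lemma}\label{Nbhd}
If $\pi_q(n)\ge\eps q^2/5$ and $x(y)=O(M/q)$, then $N(y)$ spans $O(M)$ nonedges.
\end{lemma}
\begin{proof}
Start with $H^0=G_0$. Given a $(q-i)$-instance $H^i$ with full lists that contains $y$, color $H^i-y$. Let $w_i$ be a solo neighbor of $y$ with the largest number $a_i$ of solo non-neighbors. Perform the round for the class of $w_i$, and let $H^{i+1}=H'$. Its lists are full. It contains $y$, since it avoids that class and is not colorable.

Continue for $\lfloor\eta'q\rfloor$ rounds, where $\eta'>0$ is a small constant, but stop as soon as $H'$ is not the offspring singled out in Lemma~\ref{Round}(a). Until then $\pi(H^i)\ge\eps q^2/10$. So Lemmas~\ref{Round}(b) and~\ref{Kempe} give $\sum a_i=O(M)$ over the rounds performed.

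At some time $i$, the solo neighbors of $y$ span $O(M)$ nonedges. If we do not stop early, this holds because some $a_i$ is $O(M/q)$. If we do, the last instance has $\pi=O(M)$ and so $\xi=O(M)$. The bound then follows by summing Lemma~\ref{Kempe} over the solo neighbors.

Apart from these solo neighbors and $w_0,\dots,w_{i-1}$, the vertex $y$ has at most $3x(y)$ neighbors in $G_0$. They lie in $O(M)$ nonedges of $N(y)$. Each $w_j$ is nonadjacent to at most $a_j+2x(y)$ neighbors of $y$ in $H^j$, and these numbers sum to $O(M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Sparse}]
Let $u$ be the distance from $n-1$ to $q\mathbb Z$. Suppose first that $u\le E/2$. By $\Delta(G_0)\ge0$ and \eqref{total},
\[u(q-u)-O(M)\le\xi(G_0)\le n+u(q-E).\]
So $u=O(M/q)$ and $\xi(G_0)=O(M)$, and $S=V(G_0)$ will do.

Otherwise $\Pi=\pi_q(n)\ge\eps q^2/3$, and $x(V(G_0))\le\Pi+O(M)$. Apply Lemma~\ref{Locate} to $V(G_0)$. Let $\nu$ be the number of nonedges in $P$, so that
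\[\partial P=x(P)+|P|(q+1-|P|)+2\nu.\]
By \eqref{P1} and \eqref{P2}, the excess outside $P$ is at least $\Pi+2\nu-O(M)$. Hence $x(P)+\nu=O(M)$. Also $|P|=\Omega(q)$ by \eqref{P1}.

So some $y\in P$ has $x(y)=O(M/q)$ and has $O(M/q)$ non-neighbors in $P$. Put $A=N[y]$. It spans $O(M)$ nonedges by Lemma~\ref{Nbhd}. Therefore
\[e(A\setminus P,P)\ge|P|(q-|P|)-O(M)\ge\Pi-O(M).\]
By \eqref{P2}, $x(A)\ge\Pi-O(M)$. Thus $S=V(G_0)\setminus A$ has $x(S)=O(M)$. Counting degrees in $A$ gives $\partial S\le x(A)+O(M)\le\Pi+O(M)$. Moreover $\pi_q(|S|)=\Pi+O(M)$.

We may therefore apply Lemma~\ref{Locate} to $S$, obtaining $P'$. Put $S'=S\setminus P'$. By \eqref{P2}, $e(S',P')=O(M)$. By \eqref{P1}, $\partial P'\ge\Pi-O(M)$. So all but $O(M)$ of the edges leaving $A$ end in $P'$, and hence $\xi(S')=O(M)$.

Finally $|A|=q+o(q)$, $|P'|\le q-\Omega(q)$ and $n\ge2q$. So $|S'|=\Omega(n)$, and $S'$ is as required.
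\end{proof}

\section{Proof of the Main Result}

We need the following theorem from~\cite{KP}.

\begin{theorem}[Kelly and Postle]\label{KP}
There is $\eps_0>0$ such that the following holds for large $k$. Let $G$ have lists of size $k-1$. Suppose that $G$ is not colorable from its lists but all its proper induced subgraphs are. If $G$ has no $K_{\omega+1}$, where $\omega\le k-\log^{10}k$, then its average degree is at least $(1+\eps_0)(k-1)-\eps_0\omega-1$.
\end{theorem}

Put $t_0=\lceil q^{0.01}\rceil$. We transfer the theorem to instances by the construction that shows $K_{q,q^q}$ is not $q$-choosable~\cite{ERT}.

\begin{lemma}\label{Clique}
Every $q$-instance $H$ with $\xi(H)\le6|V(H)|\log^3q$ contains a clique of size $q-t_0$.
\end{lemma}
\begin{proof}
Suppose not. Enlarging lists only lowers $\xi$. So we may assume that adding any palette color to any list makes $H$ colorable. Let $C$ be the set of colors missing from some list. Take independent new vertices $z_c$, $c\in C$, with pairwise disjoint lists of $q$ new colors.

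For each coloring $\psi$ of these vertices, add a copy $H_\psi$ of $H$. Give all its vertices the list obtained from the palette by replacing each $c\in C$ with $\psi(z_c)$. Join the copy of $v$ to $z_c$ when $c\notin L(v)$.

The coloring $\psi$ does not extend to $H_\psi$. It does extend to every proper induced subgraph of $H_\psi$ and, by maximality of the lists, to every other copy. If some $z_c$ is deleted, it extends to all copies. So Theorem~\ref{KP} applies to the new graph with $\omega=q-t_0$. It gives average degree at least $q+\eps_0t_0-1$. But the average degree is at most $2c(H)/|V(H)|\le q+6\log^3q$, a contradiction.
\end{proof}

\begin{lemma}\label{LowClique}
$G_0$ has a clique $Q$ with $|Q|=q-t_0$ and $x(Q)\le(t_0+1)q$.
\end{lemma}
\begin{proof}
Suppose not, and take $S$ from Lemma~\ref{Sparse}. Let $Z$ be the union of a maximal family of disjoint cliques of size $q-t_0$ in $S$. Each such clique $Q$ has $\partial Q\le x(Q)+(t_0+1)q\le2x(Q)$. Also $|Z|\le x(S)/t_0\le|S|/2$. Thus
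\[\xi(S\setminus Z)\le3\xi(S)\le6|S\setminus Z|\log^3q.\]
Peeling $S\setminus Z$ yields a piece that contradicts Lemma~\ref{Clique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pot}]
Take $Q$ from Lemma~\ref{LowClique}, and put $\ell=\lfloor q^{0.2}\rfloor$. Let $Q_0$ be the set of vertices of $Q$ with excess at most $\ell$. Then $|Q\setminus Q_0|=O(q^{0.81})$, and each vertex of $Q_0$ has at most $2\ell$ neighbors outside $Q$. Let $T$ be the set of vertices outside $Q$ with at most $\ell$ non-neighbors in $Q_0$.

If $|T|>t_0$, then $Q$ together with $t_0+1$ vertices of $T$ forms a set of $k$ vertices with $O(q^{0.82})$ nonedges. Its potential is less than its number of nonedges. Since $n\ge2k$, this contradicts Lemma~\ref{Gap}. So $|T|\le t_0$.

Choose $Y\subseteq Q_0$ with $|Y|=\ell+1$. For each $u\in N(Y)\setminus(Q\cup T)$, choose $\ell+1$ non-neighbors of $u$ in $Q_0$, and join $u$ to all their neighbors outside $Q$. This adds $O(\ell^4)\le g$ edges to $G_0-Q_0$. By Corollary~\ref{Add} and Lemma~\ref{Gap}, the resulting graph has a coloring.

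This coloring does not extend to $Q_0$ in $G_0$. So some $Q'\subseteq Q_0$ violates Hall's condition. Each vertex of $Q_0$ has at least $|Q_0|-1-\ell$ available colors, so $|Q_0\setminus Q'|\le\ell$. At least $q+1-|Q_0|$ colors are seen by every vertex of $Q'$. At least $q+1-|Q|=t_0+1$ of them do not appear on $Q\setminus Q_0$.

Let $c$ be one of these colors. Since $Q'$ meets $Y$, the color $c$ appears on some $u\in N(Y)\setminus Q$. If $u\notin T$, the added edges ensure that $\ell+1$ vertices of $Q_0$ do not see $c$. One of them lies in $Q'$, which is impossible. So $t_0+1$ different colors appear on $T$, contradicting $|T|\le t_0$.
\end{proof}

As explained in Section 2, this proves Theorem~\ref{Main}.

\section{Open Questions}

Our proof uses the distance of $s$ from $0$ and $k$ in two ways. It makes the gain in Lemma~\ref{Arith}(b) linear in $k$, and it makes dropped vertices costly in Lemma~\ref{Round}.

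\begin{question}
Does Conjecture~\ref{Ore} hold in the remaining residue classes for large $k$?
\end{question}

Theorem~\ref{KY} describes the extremal graphs of residue $0$. Our argument does not describe those in the other classes.

\begin{question}
For $n$ as in Theorem~\ref{Main}, which $k$-critical graphs have exactly $f_k(n)$ edges?
\end{question}

\end{document}
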